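\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Inf}{\mathit{Inf}}
\newcommand{\Lower}{\textnormal{\textsc{Lower}}}
\newcommand{\qopt}{\textnormal{\textsc{Quotient Don't Care Priority Optimization}}}

\title{A Short Proof of Polynomial Time Priority Optimization\\
for Parity Automata with Don't Care Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem that, given a deterministic parity automaton, a quotient
of its transition system, and a parity automaton for a set of don't care words,
one can compute in polynomial time a correct parity condition on the quotient
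with the fewest priorities, or detect that there is none (L\"oding, Stachon
2022). We give a short, self-contained proof. Start with the same high priority
on all states. As long as some word that matters is misclassified, subtract one
from the priority of a state that decides its acceptance. One inequality shows
that this never takes us below a correct parity condition, which gives both
completeness and optimality. The update rule is adapted from on-line learning of
decision lists. We also rederive the efficient minimization of automata with
informative right-congruence.
\end{abstract}

\section{Introduction}

This paper is about reducing the number of priorities of a deterministic parity
automaton (DPA) when its behavior on a given set of words, the don't care words,
may be changed freely. Without don't care words, a parity condition with the
fewest priorities on the given transition system can be found in polynomial time
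\cite{CM99}. L\"oding and Stachon \cite{LS22} extend this in two directions at
once: they allow any don't care set given by a DPA, and they ask for the new
condition on a given quotient of the transition system, where none may exist.
This is the leading result of \cite{LS22}, and it is the theorem that we reprove.
The results of that paper on weak automata and on NP-hardness are independent of
it and are not treated here.

The proof in \cite{LS22} translates the input into a partial Muller condition,
that is, into two possibly exponential families of state sets that have to be
accepting and rejecting, respectively. It then implements an oracle for the union
of all members of a family that lie inside a given set. The optimization itself
is left to an algorithm of Bohn and L\"oding \cite[Theorem~4]{BL21}, which can be
run with this oracle and builds a descending chain of such unions, called a
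Zielonka path. Its analysis shows separately that a completed chain gives a
correct condition, that a stalled chain rules out all conditions, and that the
number of priorities is minimal. We know of no other proof of the full theorem.
Its consequence for automata with informative right-congruence, without don't
care words, is also obtained in \cite{AF24}.

Our starting point is that a parity condition is a decision list: go through the
states by decreasing priority, and let the first one that is visited infinitely
often decide. A classical on-line algorithm learns decision lists by placing all
rules on the top level and moving a rule down whenever it causes a mistake. It
goes back to Helmbold, Sloan and Warmuth \cite{HSW90} and to Littlestone; see the
survey \cite{Blum98}. We borrow this update rule and its invariant. The same
principle of approaching a greatest solution from above is used for max-closed
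constraints in \cite{JC95}. What we add is the observation that this rule, driven
by an ordinary equivalence test, solves the whole optimization problem:
\begin{itemize}
\item We prove the theorem of \cite{LS22} at full strength and without relying on
any cited result. Partial Muller conditions, the union oracle and Zielonka paths
are not needed. The output is correct by the exit condition of the loop, and
completeness and optimality come from one invariant.
\item We obtain the application to state minimization in \cite{LS22} from the
same two lemmas, with no further graph algorithm.
\end{itemize}
The gain is in the proof, and we do not claim a better running time. For $n$
states we use $O(n^2)$ equivalence tests, where the earlier method uses $O(n)$
oracle calls.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:prio} contains the
proof. The application is in Section~\ref{sec:state}, followed by closing remarks
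in Section~\ref{sec:concl}. The appendix shows an example run.

\section{Preliminaries}\label{sec:prelim}

A transition system $\T=(\Sigma,Q,\delta,q_0)$ has a finite alphabet $\Sigma$, a
finite state set $Q$, a total transition function $\delta:Q\times\Sigma\to Q$,
and an initial state $q_0$. We write $\delta^*(u)$ for the state reached from
$q_0$ by $u\in\Sigma^*$, and $\Inf_\T(\alpha)$ for the nonempty set of states
that the run on $\alpha\in\Sigma^\omega$ visits infinitely often.

A parity condition on $\T$ is a function $p:Q\to\nat=\{0,1,\dots\}$. Its values
are its priorities. We extend $p$ to infinite words by
\[
  p(\alpha):=\max\{p(q)\mid q\in\Inf_\T(\alpha)\}.
\]
The DPA $(\T,p)$ accepts the language
$L(\T,p)=\{\alpha\in\Sigma^\omega\mid p(\alpha)\text{ is even}\}$. It is a
deterministic B\"uchi automaton (DBA) if its priorities lie in $\{1,2\}$, and a
deterministic co-B\"uchi automaton (DCA) if they lie in $\{0,1\}$. Inequalities
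between parity conditions are meant state by state, and a number in such an
inequality stands for a constant function. Clearly, $s\le p$ implies
$s(\alpha)\le p(\alpha)$ for all $\alpha$.

For a set $D\subseteq\Sigma^\omega$ of don't care words, $L\equiv_D L'$ means
$L\setminus D=L'\setminus D$. A homomorphism between transition systems is a map
on states that preserves the initial state and commutes with the transitions.

\section{Priority optimization}\label{sec:prio}

The problem {\qopt} of \cite{LS22} has as input DPAs $\A$ and $\D$, a transition
system $\T'$, and a surjective homomorphism from the transition system of $\A$
onto $\T'$. Put $D:=L(\D)$, and call a parity condition $s$ on $\T'$ a
\emph{solution} if $L(\T',s)\equiv_D L(\A)$. The task is to decide whether a
solution exists and, if so, to compute one with the fewest distinct priorities.

\begin{theorem}[\cite{LS22}]\label{thm:main}
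There is a polynomial time algorithm for {\qopt}.
\end{theorem}

We describe a procedure, analyze it in Lemmas~\ref{lem:lower} and~\ref{lem:test},
and then deduce the theorem. The homomorphism is never used, so $\T'$ can be any
transition system over the same alphabet. Let $n$ be its number of states.

A \emph{counterexample} for a parity condition $p$ on $\T'$ is a word outside $D$
that is accepted by exactly one of $\A$ and $(\T',p)$. So the solutions are the
conditions without a counterexample. For $m\in\nat$, the procedure $\Lower(m)$
works as follows, with all choices arbitrary.
\begin{enumerate}
\item Set $p(q):=m$ for all states $q$ of $\T'$.
\item If $p$ has no counterexample, return $p$.
\item Choose a counterexample $\alpha$ and a state $q\in\Inf_{\T'}(\alpha)$ with
$p(q)=p(\alpha)$. If $p(q)=0$, fail. Otherwise decrease $p(q)$ by one and go to
step~2.
\end{enumerate}
By step~2, whatever the procedure returns is a solution.

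\begin{lemma}\label{lem:lower}
$\Lower(m)$ stops after at most $nm+1$ rounds. If $s\le m$ is a solution, then
$\Lower(m)$ returns a solution $p$ with $s\le p\le m$.
\end{lemma}

\begin{proof}
The sum $\sum_q p(q)$ starts at $nm$, stays nonnegative, and drops by one in
every round but the last. This gives the bound.

The inequality $s\le p$ holds after step~1. Suppose it holds on entering step~3,
so that $s(\alpha)\le p(\alpha)$. On $\alpha$, the automaton $(\T',s)$ agrees
with $\A$ and $(\T',p)$ does not, so $s(\alpha)\neq p(\alpha)$. Therefore
\[
  0\le s(q)\le s(\alpha)<p(\alpha)=p(q).
\]
Hence the procedure does not fail, and $s\le p$ still holds after the decrease.
\end{proof}

Counterexamples are found by the standard search for a loop with prescribed
maximal priorities, variants of which are also used in \cite{LS22}. We include it
for completeness.

\begin{lemma}\label{lem:test}
Given DPAs $\A_i=(\T_i,p_i)$ for $i=1,2,3$, one can decide in polynomial time
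whether some word $\alpha\notin L(\A_3)$ is accepted by exactly one of $\A_1$ and
$\A_2$, and if so, compute $\Inf_{\T_2}(\alpha)$ for one such word.
\end{lemma}

\begin{proof}
Let $G$ be the reachable part of the product $\T_1\times\T_2\times\T_3$, and let
$p_i(v)$ be the priority of the $i$th component of a state $v$ of $G$. Go through
all triples $(v_1,v_2,v_3)$ of states of $G$, not necessarily distinct, for which
$p_1(v_1)+p_2(v_2)$ and $p_3(v_3)$ are both odd. For each triple, use
breadth-first search to look for nonempty paths $v_1\to v_2\to v_3\to v_1$ inside
the set
\[
  V=\{v\mid p_i(v)\le p_i(v_i)\text{ for }i=1,2,3\}.
\]
If they exist, let $y$ label the resulting loop, and let $x$ lead from the
initial state of $G$ to $v_1$. Then $\alpha=xy^\omega$ has
$p_i(\alpha)=p_i(v_i)$ for all $i$, so it is as required, and
$\Inf_{\T_2}(\alpha)$ consists of the second components of the states on the
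loop.

Conversely, if $\alpha$ is as required, choose $v_i\in\Inf_G(\alpha)$ with
$p_i(v_i)=p_i(\alpha)$. This triple is among those considered,
$\Inf_G(\alpha)\subseteq V$, and a tail of the run on $\alpha$ supplies the
paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $\Lower(n-1)$ and $\Lower(n)$. If both fail, report that there is no
solution. Otherwise output a returned solution with the fewest priorities. This
takes polynomial time by Lemma~\ref{lem:lower} and by Lemma~\ref{lem:test},
applied in each round to $\A$, $(\T',p)$ and $\D$.

Let $s$ be any solution, with priorities $a_1>\dots>a_k$, where $k\le n$. It
suffices to show that one of the two runs returns a solution with at most $k$
priorities. Replace $a_1$ by the number $m\in\{n-1,n\}$ of the same parity.
Having replaced $a_i$ by $b$, replace $a_{i+1}$ by whichever of $b$ and $b-1$ has
the parity of $a_{i+1}$. This renaming preserves parity, and it commutes with
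taking maxima because it is weakly increasing. So it turns $s$ into a solution
$s'$ with $0\le m-k+1\le s'\le m$. By Lemma~\ref{lem:lower}, $\Lower(m)$ returns
a solution $p$ with
\[
  m-k+1\le s'\le p\le m,
\]
and thus with at most $k$ priorities.
\end{proof}

\section{State space minimization}\label{sec:state}

We now recover the application of Theorem~\ref{thm:main} given in \cite{LS22}.
Assume that $D$ has trivial right-congruence, which means that
$u\alpha\in D\Leftrightarrow\alpha\in D$ for all $u\in\Sigma^*$ and
$\alpha\in\Sigma^\omega$. Following \cite{LS22}, define for a language $L$
\[
  u\sim_{L,D}v \quad\text{iff}\quad
  (u\alpha\in L\Leftrightarrow v\alpha\in L)\text{ for all }\alpha\notin D .
\]
Since $\alpha\notin D$ implies $u\alpha\notin D$, this relation is a
right-congruence and depends only on $L\setminus D$ and $D$. Its classes, with
the transitions $[u]\xrightarrow{\sigma}[u\sigma]$ and the class of the empty
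word as initial state, form a transition system $\T_{L,D}$.

In any DPA $\B$ with $L(\B)\equiv_D L$, words that reach the same state are
$\sim_{L,D}$-equivalent. Hence such a $\B$ has the fewest possible states if its
transition system is isomorphic to $\T_{L,D}$. In that case $\B$ is said to have
informative $D$-congruence, or informative right-congruence if $D=\emptyset$.

\begin{corollary}[\cite{LS22}]
Let $\A$ and $\D$ be DPAs such that $D=L(\D)$ has trivial right-congruence. For
each of the types DPA, DBA and DCA, one can construct in polynomial time an
automaton $\B$ of that type with informative $D$-congruence and
$L(\B)\equiv_D L(\A)$, or determine that none exists.
\end{corollary}

\begin{proof}
Let $L=L(\A)$, and let $\A_q$ be $\A$ with initial state $q$. Then
$u\sim_{L,D}v$ holds iff $L(\A_{\delta^*(u)})\equiv_D L(\A_{\delta^*(v)})$.
Testing this for all pairs of reachable states by Lemma~\ref{lem:test} and
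merging equivalent states gives $\T':=\T_{L,D}$. For DPAs, apply
Theorem~\ref{thm:main}. By Lemma~\ref{lem:lower}, a solution with priorities in
$\{0,1\}$ exists iff $\Lower(1)$ returns one, and a solution with priorities in
$\{1,2\}$ exists iff $\Lower(2)$ returns one.
\end{proof}

\section{Conclusion}\label{sec:concl}

Priority optimization under don't care words reduces to repeated equivalence
testing. If there is any solution $s\le m$, then there is a greatest one, and
every counterexample points to a state whose priority is still too high.

The procedure sees $\A$ and $\D$ only through counterexamples. So on a known
transition system with $n$ states it also learns an optimal parity condition, if
one exists, from $O(n^2)$ equivalence queries modulo $D$. This needs no
membership queries and no assumption on the right-congruence of $D$.

\begin{thebibliography}{9}

\bibitem{AF24}
D.~Angluin and D.~Fisman.
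Constructing concise characteristic samples for acceptors of omega regular
languages.
\emph{Logical Methods in Computer Science} 20(4), 2024. arXiv:2209.09336.

\bibitem{Blum98}
A.~Blum.
On-line algorithms in machine learning.
In \emph{Online Algorithms: The State of the Art}, LNCS 1442, Springer, 1998.

\bibitem{BL21}
L.~Bohn and C.~L\"oding.
Constructing deterministic $\omega$-automata from examples by an extension of the
RPNI algorithm.
In \emph{MFCS 2021}, LIPIcs 202, 2021. arXiv:2108.03735.

\bibitem{CM99}
O.~Carton and R.~Maceiras.
Computing the Rabin index of a parity automaton.
\emph{RAIRO Theoretical Informatics and Applications} 33(6), 1999.

\bibitem{HSW90}
D.~Helmbold, R.~Sloan and M.~K.~Warmuth.
Learning nested differences of intersection-closed concept classes.
\emph{Machine Learning} 5:165--196, 1990.

\bibitem{JC95}
P.~G.~Jeavons and M.~C.~Cooper.
Tractable constraints on ordered domains.
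\emph{Artificial Intelligence} 79(2):327--339, 1995.

\bibitem{LS22}
C.~L\"oding and M.~P.~Stachon.
On minimization and learning of deterministic $\omega$-automata in the presence
of don't care words.
\emph{Fundamenta Informaticae} 189(1), 2022. arXiv:2211.08787.

\end{thebibliography}

\appendix

\section{Example run of the procedure from Section~\ref{sec:prio}}

Let $\Sigma=\{a,b,c\}$. Let $\T'$ have the states $q_a,q_b,q_c$, where $q_a$ is
initial and each letter $\sigma$ leads from every state to $q_\sigma$. We write a
parity condition as the triple $(p(q_a),p(q_b),p(q_c))$. The DPA
$\A=(\T',(1,2,3))$ accepts the words with infinitely many $b$ and finitely many
$c$. For $D=\Sigma^*a^\omega$, one possible run of $\Lower(2)$ is the following.

\begin{center}
\begin{tabular}{c|c|c|c|c}
$p$ & counterexample $\alpha$ & $\alpha\in L(\A)$ & $p(\alpha)$ & lowered state\\
\hline
$(2,2,2)$ & $c^\omega$    & no  & $2$ & $q_c$\\
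$(2,2,1)$ & $(bc)^\omega$ & no  & $2$ & $q_b$\\
$(2,1,1)$ & $(ac)^\omega$ & no  & $2$ & $q_a$\\
$(1,1,1)$ & $b^\omega$    & yes & $1$ & $q_b$\\
$(1,0,1)$ & $(ab)^\omega$ & yes & $1$ & $q_a$\\
$(0,0,1)$ & none          &     &     &
\end{tabular}
\end{center}

The result accepts $L(\A)\cup D$ and has two priorities. For $D=\emptyset$, the
word $a^\omega$ would be a counterexample in the last row and $\Lower(2)$ would
fail, while $\Lower(3)$ would return $(1,2,3)$.

\end{document}
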